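\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cel}{cel}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Exponential length of commutator unitaries via the Cayley transform}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a unital $C^*$-algebra $A$, let $\cel_{CU}(A)$ be the supremum of the
exponential length over the closed commutator subgroup of $U_0(A)$.
Li, Li and Vel\'azquez Ruiz proved that $\cel_{CU}(A)\geq 2\pi$ if $A$ is a
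unital $AH$ algebra with slow dimension growth and nonzero real rank.
We give a short proof, in which one identity for the Cayley transform replaces
the analysis of eigenvalue functions. The argument extends to every unital
$C^*$-algebra of nonzero real rank without finite dimensional representations,
and in particular to the Jiang--Su algebra.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Throughout, $A$ is a $C^*$-algebra with unit $1$, and $U_0(A)$ is the group of
unitaries of $A$ that are homotopic to $1$. This group is generated by the
exponentials $e^{ih}$ with $h=h^*\in A$, and Ringrose \cite{Ringrose} introduced
the corresponding length function.

\begin{defn}
The \emph{exponential length} of $u\in U_0(A)$ is
$$
\cel(u)=\inf\{\|h_1\|+\dots+\|h_n\| :\ u=e^{ih_1}\cdots e^{ih_n},\ h_j=h_j^*\in A\}.
$$
Let $CU(A)$ be the closed subgroup generated by the commutators of $U_0(A)$.
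The suprema of $\cel(u)$ over $U_0(A)$ and over $CU(A)$ are written $\cel(A)$ and
$\cel_{CU}(A)$.
\end{defn}

By a theorem of Lin \cite{Lin93}, real rank zero implies $\cel(A)\leq\pi$.
Without real rank zero this bound can fail even on $CU(A)$. Lin \cite{Lin13}
found simple algebras with $\cel_{CU}(A)>\pi$, and Pan and Wang \cite{PanWang}
found simple algebras with $\cel_{CU}(A)\geq2\pi$. These examples belong to the
following class.

\begin{defn}
An \emph{$AH$ algebra} is an inductive limit $A=\lim(A_n,\phi_{n,m})$ in which
each $A_n$ is a finite direct sum of blocks
$A_n^j=P_{n,j}M_{[n,j]}(C(X_{n,j}))P_{n,j}$, with $P_{n,j}$ a projection.
Following \cite{LLV}, we take the spaces $X_{n,j}$ to be connected finite
simplicial complexes.
\end{defn}

Two general results are known, an upper bound due to Lin and a lower bound due to
Li, Li and Vel\'azquez Ruiz.

\begin{thmA}[\cite{Lin13}]
If $A$ is unital, separable, simple, $\mathcal Z$-stable and of rational tracial
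rank at most one, then $\cel_{CU}(A)\leq 2\pi$.
\end{thmA}

\begin{thmB}[\cite{LLV}, Theorem 3.9]
If a unital $AH$ algebra $A$ has slow dimension growth and nonzero real rank,
then $\cel_{CU}(A)\geq2\pi$.
\end{thmB}

Theorem B is the main theorem of \cite{LLV}.\footnote{We refer to the preprint
version of \cite{LLV}. Its abstract has an equality sign here, but the theorem
stated in its introduction and proved in its Section 3 is the inequality.}
The proof given there follows eigenvalues along paths of unitaries. It uses the
transversality, lifting and spectral variation results of \cite{PanWang},
together with approximate diagonalization, to bound the exponential length in
one block. The Bratteli--Elliott characterization of real rank zero \cite{BE}
and a compactness argument then give an interval that is covered by some
eigenvalue function at every stage of the system. A separate and longer argument
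in \cite[Section 5]{LLV} gives the same bound for the Jiang--Su algebra
$\mathcal Z$. More recently, Elliott, Li and Niu \cite{ELN} showed that
$\cel(A)=\cel_{CU}(A)\in\{\pi,2\pi\}$ for a class of reduced free products.

In this paper we prove Theorem B without any of these tools, by going directly
from short paths to the definition of real rank zero. The idea is as follows.
Let $x$ be self-adjoint, and suppose that $u=(x+i\eps)(x-i\eps)^{-1}$ is joined to
$1$ by a path of length less than $2\pi$. The midpoint $v$ of the path is at
distance less than $\pi$ from both ends. Hence $v$ is the Cayley transform of a
self-adjoint element $k$, whose norm is controlled by the length of the path,
and $u+v$ is invertible. But $u+v$ is invertible exactly when $x+\eps k$ is.
All of this takes place in $A$ itself, and the inductive system serves only to
supply a small full projection.

Two ingredients are taken from the earlier proofs. The passage to a small full
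corner is that of \cite{LLV}. The unitary in Lemma \ref{L:commutator}, in which
one large angle is balanced by many small ones, is the one used in
\cite{PanWang} and \cite{LLV}. The idea of detecting real rank zero in the
unitary group is also old: it holds whenever the unitaries with finite spectrum
are dense in $U_0(A)$ \cite{Phillips}. The new step is Theorem \ref{T:Cayley},
which to our knowledge has not been observed before.

Section 2 collects the standard facts that we need, and Section 3 contains the
proof of Theorem B. Section 4, which is not needed for that proof, removes the
$AH$ hypothesis and recovers the bound for $M_n(\mathcal Z)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and known results}

\begin{defn}\label{D:slow}
Let $\phi_{n,m}^{i,j}:A_n^i\to A_m^j$ be the partial maps of an $AH$ system.
As in \cite{LLV}, the system has \emph{slow dimension growth} if, for every $n$,
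$$
\lim_{m\to\infty}\ \max\Big\{\frac{\dim X_{m,j}+1}{\rank\phi_{n,m}^{i,j}(1_{A_n^i})}
\ :\ \phi_{n,m}^{i,j}\neq0\Big\}=0.
$$
\end{defn}

\begin{prop}[\cite{Husemoller}, Chapter 9, Theorem 1.2]\label{P:bundle}
Let $X$ be a finite simplicial complex. A complex vector bundle over $X$ of rank
at least $L+\dim X$ has a trivial subbundle of rank $L$. Thus a projection of
such rank in $M_n(C(X))$ dominates $L$ mutually orthogonal, mutually equivalent
projections of rank one.
\end{prop}

\begin{defn}[\cite{BP}]
A unital $C^*$-algebra has \emph{real rank zero} if each of its self-adjoint
elements is a limit of invertible self-adjoint elements. A nonunital
$C^*$-algebra has real rank zero if its unitization does.
\end{defn}

\begin{rem}\label{R:unit}
To show that a $C^*$-subalgebra $B\subset A$ has real rank zero, it is enough to
approximate each $1-a$, with $a=a^*\in B$, by invertible self-adjoint elements of
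$1+B$. Indeed, the nonzero real multiples of the elements $1-a$ are dense in the
self-adjoint part of $B+\bC1$, and this algebra is $B$, $B\oplus\bC$ or the
unitization of $B$.
\end{rem}

\begin{prop}[\cite{BP}, Theorem 2.5]\label{P:BP}
Let $p\in A$ be a projection. Then $A$ has real rank zero if and only if both
$pAp$ and $(1-p)A(1-p)$ do.
\end{prop}

\begin{cor}\label{C:full}
If $A$ is generated as a closed ideal by projections $p$ such that $pAp$ has real
rank zero, then $A$ has real rank zero.
\end{cor}

\begin{proof}
Write $1=\sum_{j=1}^n x_j^*p_jx_j$, where $x_j\in A$ and the $p_j$ are such
projections, not necessarily distinct. Let $s$ be the column $(p_jx_j)_j$ and let
$P=\diag(p_1,\dots,p_n)$. Then $a\mapsto sas^*$ identifies $A$ with a corner of
$PM_n(A)P$. By Proposition \ref{P:BP}, the latter algebra and its corners have
real rank zero.
\end{proof}

The spectral estimate in the next lemma goes back to Ringrose \cite{Ringrose}.

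\begin{lem}\label{L:half}
Let $0<r<\pi$ and $u\in U_0(A)$. If $\cel(u)<2r$, then $u=vw$ for unitaries
$v,w\in A$ with spectra in the arc $\{e^{it}:|t|\leq r\}$.
\end{lem}

\begin{proof}
Write $u=\prod_j e^{ih_j}$ with $\sum_j\|h_j\|<2r$. After splitting one factor as
$e^{ith_j}e^{i(1-t)h_j}$, we can cut the product into two parts $v$ and $w$, in
each of which the norms of the exponents add up to less than $r$. If $y$ is
unitary and $h=h^*$ has norm at most $\pi$, then
$\|ye^{ih}-y\|=|e^{i\|h\|}-1|$. Since $y$ is normal, every point of the spectrum
of $ye^{ih}$ is within this distance, that is, within angle $\|h\|$, of the
spectrum of $y$. The lemma follows by induction on the number of factors.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main theorem}

In this section $B$ is a hereditary $C^*$-subalgebra of $A$, so that
$BAB\subset B$. Exponential lengths are always computed in $A$.

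\begin{thm}\label{T:Cayley}
Suppose that there is $r<\pi$ such that $\cel(e^{ih})<2r$ for all $h\in B$ with
$0\leq h\leq2\pi$. Then $B$ has real rank zero.
\end{thm}

\begin{proof}
Let $a=a^*\in B$ and $\eps>0$. Let $d\in B$ be the self-adjoint cube root of $a$,
and put
$$
z=1-d^3+i\eps d^2.
$$
The function $t\mapsto 1-t^3+i\eps t^2$ on $\bR$ never vanishes and takes values
in the closed upper half plane. So it has a continuous argument
$\theta:\bR\to[0,\pi]$, and $\theta(0)=0$. Hence $z$ is invertible, and
$h=2\theta(d)$ satisfies
$$
h\in B,\qquad 0\leq h\leq 2\pi,\qquad e^{ih}z^*=z.
$$

Write $e^{ih}=vw$ as in Lemma \ref{L:half}. Since $-1$ is not in the spectrum of
$w$, the element $v+e^{ih}=v(1+w)$ is invertible. Applying the function
$e^{it}\mapsto\tan(t/2)$ to $v$, we get $k=k^*\in A$ with
$$
(1-ik)v=1+ik,\qquad \|k\|\leq\tan(r/2).
$$
Therefore
$$
(1-ik)(v+e^{ih})z^*=(1+ik)z^*+(1-ik)z=2(1-d^3+\eps kd^2).
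$$
The three factors on the left are invertible, so $1-(d^2-\eps kd)d$ is
invertible. In any unital ring $1-xy$ is invertible if and only if $1-yx$ is.
Thus
$$
1-d(d^2-\eps kd)=1-a+\eps\,dkd
$$
is invertible. This element is self-adjoint, lies in $1+B$, and is within
$\eps\|d\|^2\tan(r/2)$ of $1-a$. Since $d$ and $r$ do not depend on $\eps$,
Remark \ref{R:unit} completes the proof.
\end{proof}

\begin{lem}\label{L:commutator}
Suppose that $w_1,\dots,w_L\in U_0(A)$ and that the algebras $w_jBw_j^*$ are
mutually orthogonal. If $B$ has nonzero real rank, then
$\cel_{CU}(A)\geq2\pi(1-\frac1L)$.
\end{lem}

\begin{proof}
Let $h\in B$ with $0\leq h\leq2\pi$, and put $g=\frac1L\sum_{j=1}^Lw_jhw_j^*$.
The summands are orthogonal, so $\|g\|\leq2\pi/L$ and
$$
u:=e^{ih}e^{-ig}=e^{ih}\prod_{j=1}^Lw_je^{-ih/L}w_j^*.
$$
The right side is trivial in the abelianization of $U_0(A)$. Hence $u\in CU(A)$,
and
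$$
\cel(e^{ih})\leq\cel(u)+\|g\|\leq\cel_{CU}(A)+\frac{2\pi}{L}.
$$
This bound does not depend on $h$, so by Theorem \ref{T:Cayley} it is at least
$2\pi$.
\end{proof}

We can now prove Theorem B.

\begin{thm}\label{T:Main}
If a unital $AH$ algebra $A$ has slow dimension growth and nonzero real rank,
then
$$
\cel_{CU}(A)\geq2\pi.
$$
\end{thm}

\begin{proof}
Fix $L\geq1$. The projections $\phi_{n,\infty}(1_{A_n})$ form an approximate unit
of $A$, so $\phi_{n,\infty}(1_{A_n})=1$ for some $n$. By Definition \ref{D:slow},
there is $m$ such that each nonzero component $Q_j\in A_m^j$ of
$Q=\phi_{n,m}(1_{A_n})$ has rank at least $L+\dim X_{m,j}$. Apply Proposition
\ref{P:bundle} to these components and sum over $j$. This gives mutually
orthogonal, mutually equivalent projections $q_1,\dots,q_L\in A_m$ that are
nonzero at every point where $Q$ is nonzero. In particular, $Q$ lies in the
closed ideal generated by $q_1$.

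Put $p_l=\phi_{m,\infty}(q_l)$. Then $p_1$ generates $A$ as a closed ideal, so
$B=p_1Ap_1$ has nonzero real rank by Corollary \ref{C:full}. Let $w_1=1$. For
$l\geq2$, choose $s_l\in A$ with $s_l^*s_l=p_1$ and $s_ls_l^*=p_l$, and let
$$
w_l=s_l+s_l^*+1-p_1-p_l.
$$
Each $w_l$ is a self-adjoint unitary, hence lies in $U_0(A)$, and
$w_lBw_l^*=p_lAp_l$. Lemma \ref{L:commutator} gives
$\cel_{CU}(A)\geq2\pi(1-\frac1L)$, and $L$ was arbitrary.
\end{proof}

\begin{rem}
Taking $B=A$ in Theorem \ref{T:Cayley} shows that $\cel(A)\geq2\pi$ for every
unital $C^*$-algebra of nonzero real rank. Together with \cite{Lin93}, this shows
that $\cel(A)$ never lies strictly between $\pi$ and $2\pi$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Exponential length in algebras without finite dimensional representations}

An algebra such as $\mathcal Z$ has no small projections. In their place we use
the following well known form of a lemma of Glimm.

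\begin{lem}\label{L:Glimm}
If $\rho$ is an irreducible representation of $A$ of dimension at least $L$, then
there is a homomorphism $\psi:C_0((0,1],M_L)\to A$ with $\rho\circ\psi\neq0$.
\end{lem}

\begin{proof}
Let $K$ be an $L$-dimensional subspace of the representation space, and let $D$
be the $C^*$-algebra of all $a\in A$ such that $K$ reduces $\rho(a)$. By Kadison's
transitivity theorem \cite[Theorem 5.2.2]{Murphy}, every self-adjoint operator on
$K$ equals $\rho(a)|_K$ for some $a=a^*\in A$. So $a\mapsto\rho(a)|_K$ maps $D$
onto $M_L$. The algebra $C_0((0,1],M_L)$ is projective
\cite[Theorem 10.2.1]{Loring}, which means that its homomorphisms lift along
surjections. Let $\psi$ be a lift to $D$ of evaluation at $1$.
\end{proof}

\begin{thm}\label{T:general}
Let $A$ be a unital $C^*$-algebra of nonzero real rank whose irreducible
representations all have dimension at least $L$. Then
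$\cel_{CU}(A)\geq2\pi(1-\frac1L)$.
\end{thm}

\begin{proof}
Suppose that the inequality fails. Let $\rho$ be an irreducible representation
of $A$, and take $\psi$ from Lemma \ref{L:Glimm}. The elements $f\otimes e_{11}$,
with $f\geq0$ vanishing near $0$, generate $C_0((0,1],M_L)$ as a closed ideal. So
we can choose such an $f$ for which $b=\psi(f\otimes e_{11})$ satisfies
$\rho(b)\neq0$.

For $1\leq j\leq L$, choose a path of unitaries $W_j:[0,1]\to M_L$ with $W_j(0)=1$
and $W_j(t)e_{11}W_j(t)^*=e_{jj}$ whenever $f(t)\neq0$. Then $w_j=1+\psi(W_j-1)$
is unitary. Replacing $W_j(t)$ by $W_j(st)$, $0\leq s\leq1$, shows that
$w_j\in U_0(A)$. The elements $w_jbw_j^*=\psi(f\otimes e_{jj})$ are mutually
orthogonal, so $B=\overline{bAb}$ has real rank zero by Lemma
\ref{L:commutator}.

An algebra of real rank zero is the closed linear span of its projections
\cite[Theorem 2.6]{BP}. Hence $\rho(p)\neq0$ for some projection $p\in B$, and
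$pAp=pBp$ has real rank zero by Proposition \ref{P:BP}. Since $\rho$ was
arbitrary, the projections obtained in this way generate $A$ as a closed ideal.
By Corollary \ref{C:full}, $A$ has real rank zero, a contradiction.
\end{proof}

The constant is best possible, because $\cel_{CU}(M_L(C([0,1])))=2\pi(1-\frac1L)$
by \cite[Proposition 3.11]{LLV}. Letting $L\to\infty$ gives the following.

\begin{cor}
If a unital $C^*$-algebra $A$ has nonzero real rank and no nonzero finite
dimensional representation, then $\cel_{CU}(A)\geq2\pi$.
\end{cor}

The algebra $\mathcal Z$ is simple and infinite dimensional, and its only
projections are $0$ and $1$ \cite{JiangSu}. So $M_n(\mathcal Z)$ has nonzero real
rank, and the corollary gives $\cel_{CU}(M_n(\mathcal Z))\geq2\pi$ for all $n$.
This recovers Theorems 5.6 and 5.7 of \cite{LLV}.

\begin{thebibliography}{99}

\bibitem{BE} O. Bratteli and G. A. Elliott,
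\emph{Small eigenvalue variation and real rank zero},
Pacific J. Math. \textbf{175} (1996), 47--59.

\bibitem{BP} L. G. Brown and G. K. Pedersen,
\emph{$C^*$-algebras of real rank zero},
J. Funct. Anal. \textbf{99} (1991), 131--149.

\bibitem{ELN} G. A. Elliott, C. G. Li and Z. Niu,
\emph{Classification of reduced free products of nuclear $C^*$-algebras},
arXiv:2610.36459.

\bibitem{Husemoller} D. Husemoller,
\emph{Fibre bundles}, 3rd ed., Graduate Texts in Mathematics 20, Springer, 1994.

\bibitem{JiangSu} X. Jiang and H. Su,
\emph{On a simple unital projectionless $C^*$-algebra},
Amer. J. Math. \textbf{121} (1999), 359--413.

\bibitem{LLV} C. G. Li, L. Li and I. Vel\'azquez Ruiz,
\emph{$C^*$ exponential length of commutators unitaries in $AH$-algebras},
J. Noncommut. Geom. \textbf{15} (2021), 841--887; arXiv:1807.09018.

\bibitem{Lin93} H. Lin,
\emph{Exponential rank of $C^*$-algebras with real rank zero and the
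Brown--Pedersen conjectures},
J. Funct. Anal. \textbf{114} (1993), 1--11.

\bibitem{Lin13} H. Lin,
\emph{Exponential rank and exponential length for $\mathcal Z$-stable simple
$C^*$-algebras}, arXiv:1301.0356.

\bibitem{Loring} T. A. Loring,
\emph{Lifting solutions to perturbing problems in $C^*$-algebras},
Fields Institute Monographs 8, Amer. Math. Soc., 1997.

\bibitem{Murphy} G. J. Murphy,
\emph{$C^*$-algebras and operator theory}, Academic Press, 1990.

\bibitem{PanWang} Q. Pan and K. Wang,
\emph{About the bound of the $C^*$ exponential length}, arXiv:1212.6809.

\bibitem{Phillips} N. C. Phillips,
\emph{Simple $C^*$-algebras with the property weak (FU)},
Math. Scand. \textbf{69} (1991), 127--151.

\bibitem{Ringrose} J. R. Ringrose,
\emph{Exponential length and exponential rank in $C^*$-algebras},
Proc. Roy. Soc. Edinburgh Sect. A \textbf{121} (1992), 55--71.

\end{thebibliography}

\end{document}
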